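\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathbf{g}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\HH}{\mathcal{H}^+}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
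\newcommand{\pr}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Rea}{Re}

\begin{document}

\title[Linear stability of black holes in supergravity]{On the axisymmetric linear stability of black holes in ungauged supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Einstein equations in four dimensions, coupled to any number of abelian gauge fields and scalar fields, and assume that the sigma model obtained by reduction on a circle has a nonpositively curved target. Examples are Kaluza--Klein theory, dilaton--axion gravity, and the bosonic sectors of STU and maximal supergravity. For every regular stationary axisymmetric black hole with connected horizon, extremal or not, we construct a conserved positive energy for axisymmetric perturbations of the full coupled system. We deduce that all exponentially growing axisymmetric modes are pure gauge. The charges and the angular momentum are arbitrary. For static spherically symmetric black holes the conclusion holds for all growing modes, with no symmetry assumption.
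\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}

The bosonic fields of ungauged supergravity in four dimensions are a metric, abelian gauge fields and scalar fields. The black holes of these theories include the solutions of Sen \cite{Sen}, Rasheed and Larsen \cite{Ra,La}, and Cveti\v{c}--Youm \cite{CY}. They are contained in the family of Chow and Comp\`ere \cite{CC}, which generates the general black hole of maximal supergravity. Like the Kerr solution, they are expected to be classically stable. The first thing to establish is the following.
\medskip

\noindent{\bf Mode Stability Problem.} {\it Consider a regular, stationary, asymptotically flat black hole of ungauged supergravity. Show that every exponentially growing mode solution of the linearized field equations, which is smooth on the future event horizon and decays at spatial infinity, is pure gauge.}
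\medskip

The results closest to this problem are of four kinds.
\begin{enumerate}
\item Without scalar fields the problem has been solved by separation of variables. For Kerr this goes back to Whiting \cite{Wh}, and nonlinear stability is now known in the whole subextremal range, see \cite{Sz} and its references. The coupled equations on Kerr--Newman were recently separated by Hintz \cite{Hi}, who also excluded real frequencies; for growing modes see \cite{KN1,KN2}.

\item In axial symmetry, again without scalar fields, positive energies have been obtained from the wave map structure of the equations. This was done by Dain and Gentile de Austria \cite{DG} for extremal Kerr, by Ionescu and Klainerman \cite{IK} for the linearized wave map on a fixed Kerr metric, and by Moncrief and Gudapati \cite{MG,Gu} for subextremal Kerr--Newman and Kerr. The general relation between the sign of the energy and axisymmetric stability is due to Hollands--Wald \cite{HW} and Prabhu--Wald \cite{PW}.

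\item On the rotating four-charge black holes of supergravity, Cveti\v{c}, Gibbons, Pope and Whiting \cite{CGPW} proved mode stability for a massless test field. For the coupled equations there are numerical studies, see \cite{Num} for Kerr--Sen. We know of no stability theorem for the coupled equations on a rotating black hole of these theories with nonconstant scalar fields.

\item For static black holes with a single charge, the coupled equations have been reduced to master equations in some theories with one or two scalar fields \cite{JRR,PRW1,PRW2}. In this way Pope, Rohrer and Whiting proved mode stability of the Gibbons--Maeda solutions in dilaton gravity and in a dilaton--axion truncation of the STU model.
\end{enumerate}

In this paper we solve the problem for static spherically symmetric black holes, and for rotating black holes in the class of axisymmetric perturbations. All values of the charges and of the angular momentum are allowed, including extremal ones. In maximal supergravity the perturbation involves the metric, all $28$ gauge fields and all $70$ scalars. The proof uses neither separation of variables nor explicit formulas for the solutions.

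\subsection{The field equations}
Let $(\Sc,G_{\Sc})$ be a Riemannian manifold and $\Omega$ a symplectic form on $\R^{2n}$. Let $J(\phi)$, $\phi\in\Sc$, be a smooth family of complex structures on $\R^{2n}$ such that $\mu:=\Omega(\cdot,J\cdot)$ is symmetric and positive definite. The unknown $\UU=(\g,F,\phi)$ consists of a Lorentz metric, an $\R^{2n}$-valued $2$-form ($n$ field strengths and their duals), and a map into $\Sc$. The equations are
\begin{equation}\label{field}
\begin{split}
&\Ric(\g)_{ab}=G_{\Sc}(\pr_a\phi,\pr_b\phi)+\mu(F_{ac},F_b{}^c),\qquad dF=0,\qquad *F=JF,\\
&\mathbf{D}^a\pr_a\phi=\tfrac14(\operatorname{grad}\mu)(F_{ab},F^{ab}).
\end{split}
\end{equation}

We use the standard reduction along a spacelike Killing field, see \cite{BMG}. Assume that $\UU$ is invariant under $\Z=\pr_\varphi$ and write
\begin{equation}\label{KK}
\g=e^{-2u}\gamma+e^{2u}(d\varphi+A)^2.
\end{equation}
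For a suitable choice of sign in the twist form $\omega=\pm*(\Z^\flat\wedge d\Z^\flat)$, there are potentials $\psi,Y$ on any simply connected domain such that
\begin{equation}\label{pot}
d\psi=\iota_\Z F,\qquad dY+2\Omega(\psi,d\psi)=\omega.
\end{equation}
The metric $\gamma$ and the map $\Phi=(u,Y,\psi,\phi)$ solve the Einstein--wave map system in $2+1$ dimensions,
\begin{equation}\label{EWM}
\Ric(\gamma)=\Phi^*G,\qquad \tr_\gamma\nabla d\Phi=0,
\end{equation}
whose target is $\NN=\R\times\R\times\R^{2n}\times\Sc$ with the metric
\begin{equation}\label{target}
G=2\,du^2+\tfrac12e^{-4u}\big(dY+2\Omega(\psi,d\psi)\big)^2+2e^{-2u}\mu(d\psi,d\psi)+G_{\Sc}.
\end{equation}
The reduced equations are combinations of the equations \eqref{field} and their derivatives. Hence $\Z$-invariant solutions of the linearization of \eqref{field} give solutions of the linearization of \eqref{EWM}.

Our only assumption on the theory, in force throughout the paper, is that
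\begin{equation}\label{NPC}
(\NN,G)\ \text{ has nonpositive sectional curvature.}
\end{equation}
For the theories classified by Breitenlohner, Maison and Gibbons \cite{BMG}, $\NN$ is a Riemannian symmetric space of noncompact type, so \eqref{NPC} holds. Its isometry group is, locally, $SU(2,1)$ for Einstein--Maxwell theory, $SL(3,\R)$ for Kaluza--Klein theory, $Sp(4,\R)$ for dilaton--axion gravity, $SO(4,4)$ for the STU model, $SO(8,m+2)$ for half-maximal supergravity with $m$ vector multiplets, and $E_{8(8)}$ for maximal supergravity. By \cite[Section 4]{Ya}, \eqref{NPC} also holds for the Lagrangians $R-2|\pr\phi|^2-e^{-2\alpha\phi}F_{ab}F^{ab}$ with $\alpha^2\le3$.

\subsection{The black holes}
Fix $c\ge0$, and let $\Delta:=r^2-c^2$ and $\M:=\R_t\times(c,\infty)_r\times\Sp^2_{\theta,\varphi}$. In Carter's spheroidal coordinates \cite{Ca1}, the Weyl--Papapetrou form of a black hole metric with connected horizon is
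\begin{equation}\label{metric}
\g=-\frac{\Delta}{B}\,dt^2+W\Big(\frac{dr^2}{\Delta}+d\theta^2\Big)+B\sin^2\theta\,(d\varphi-\varpi\,dt)^2.
\end{equation}

\begin{definition}\label{BH}
A \emph{regular black hole} is a smooth solution $\UU$ of \eqref{field} on $\M$, invariant under $\T=\pr_t$ and $\Z=\pr_\varphi$, with metric \eqref{metric} and the following properties.
\begin{enumerate}
\item[(a)] The functions $B>0$, $W>0$ and $\varpi$ are smooth on $[c,\infty)\times\Sp^2$.
\item[(b)] There are smooth functions $L(r),a(r)$ on $[c,\infty)$, with $L(c)>0$, such that $\UU$ extends smoothly to $\HH=\{r=c\}$ in the coordinates $(v,r,\theta,\varphi_+)$, where
\[
dv=dt+L\Delta^{-1}dr,\qquad d\varphi_+=d\varphi+a\Delta^{-1}dr.
\]
\item[(c)] As $r\to\infty$, $B/r^2-1$, $W/r^2-1$ and $\phi-\phi_\infty$ are $O(r^{-1})$, the Cartesian components of $F$ are $O(r^{-2})$, and $\varpi=O(r^{-3})$. These bounds persist under $r\pr_r$ and derivatives on $\Sp^2$.
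\end{enumerate}
The black hole is \emph{extremal} if $c=0$. We call it \emph{static} if $\varpi=a=0$ and $\UU$ is invariant under $SO(3)$.
\end{definition}

The Chow--Comp\`ere metrics are put in this form in Appendix \ref{appCC}.

A \emph{perturbation} is a smooth solution $\delta\UU=(\delta\g,\delta F,\delta\phi)$ on $\M$ of the linearization of \eqref{field} at $\UU$. It is \emph{axisymmetric} if it is $\Z$-invariant, and \emph{pure gauge} if $\delta\UU=\LL_\Xi\UU$ for a smooth vector field $\Xi$ on $\M$. It \emph{decays rapidly} if its Cartesian components and all their derivatives are $O(r^{-m})$ as $r\to\infty$, for every $m$, locally uniformly in $t$.

\begin{definition}
A \emph{growing mode} is a complex perturbation which satisfies $\LL_\T\delta\UU=s\,\delta\UU$ with $\Rea s>0$, extends smoothly to $\HH$, and decays rapidly.
\end{definition}

The usual outgoing behavior, $e^{s(t-r)}$ times a polynomially bounded factor, implies rapid decay. Our main result is the following.

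\begin{theorem}\label{Modes}
Every axisymmetric growing mode of a regular black hole is pure gauge.
\end{theorem}

\begin{corollary}\label{Static}
Every growing mode of a static regular black hole is pure gauge.
\end{corollary}

\subsection{Main difficulties}
We deduce Theorem \ref{Modes} from the existence of a conserved positive energy. If $\gamma$ were fixed, the variation $V$ of $\Phi$ would solve the Jacobi equation, whose energy density is nonnegative by \eqref{NPC}, even in the ergoregion. For the hyperbolic plane this is the energy of \cite{IK}. Its potential part is the quantity behind the uniqueness theorems of Carter, Bunting and Mazur, see \cite{Ca1,Ca2}. For the coupled system three more issues arise.
\begin{enumerate}
\item \emph{Gauge.} The variation of $\gamma$ contributes terms without a sign. As in \cite{DG,MG,Gu}, we remove them from the interior by a conformal and maximal gauge. This gauge is nonlocal, so it produces boundary terms even for perturbations of compact support.
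\item \emph{The horizon.} The boundary term at a non-degenerate horizon has to be given a sign, with no explicit knowledge of the background. This is the main point of the paper.
\item \emph{Regularity.} The map $\Phi$ is singular on the axis. Growing modes are in general not smooth at the bifurcation sphere, and there is a resonance when $s$ equals the surface gravity.
\end{enumerate}

\subsection{Coordinates on the orbit space}
Let
\[
r=c\cosh x,\quad x\in I:=(0,\infty),\quad\text{if }c>0;\qquad r=e^x,\quad x\in I:=\R,\quad\text{if }c=0.
\]
Then $dr=\sqrt\Delta\,dx$, $e^u=\sqrt B\sin\theta$, and the reduced metric of the black hole is
\begin{equation}\label{gamma}
\gamma=-\rho^2dt^2+e^{2\nu}(dx^2+d\theta^2),\qquad \rho:=\sqrt\Delta\sin\theta,\qquad e^{\nu}:=\sqrt{BW}\sin\theta.
\end{equation}
We also set
\[
b:=\rho e^{-\nu}=\sqrt{\Delta/(BW)},\qquad w:=e^{2\nu}/\rho=\rho/b^2.
\]
The indices $i,j$ run over $\{x,\theta\}$. They are raised, lowered and summed with the Euclidean metric, and $\Delta_0:=\pr_i\pr_i$. Note that $\Delta_0\rho=0$. A dot denotes $\pr_t$. We write $\ip{\cdot}{\cdot}$, $\nabla$, $R$ for the metric, connection and curvature of $\Phi^*T\NN$. Thus \eqref{NPC} says that $\ip{R(V,V')V'}{V}\le0$.

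Let $\delta\UU$ be an axisymmetric perturbation. We normalize $\delta\psi$ and $\delta Y$ to vanish on the half-axis $\theta=0$ and let $V:=\delta\Phi$. We denote by $h_{\alpha\beta}$, $\alpha,\beta\in\{0,x,\theta\}$, the components of $\delta\gamma$ in the orthonormal frame $\rho^{-1}\pr_t$, $e^{-\nu}\pr_x$, $e^{-\nu}\pr_\theta$. The variations of the lapse and the shift are
\begin{equation}\label{lapse}
\eta:=-\tfrac12\rho\,h_{00},\qquad \beta^i:=b\,h_{0i}.
\end{equation}
Finally, we define the velocities
\begin{equation}\label{kp}
k_{ij}:=\tfrac12\big(\dot h_{ij}-\pr_i\beta_j-\pr_j\beta_i\big)-\beta(\nu)\delta_{ij},\qquad p:=\dot V-d\Phi(\beta).
\end{equation}

\subsection{Precise statement of the energy theorem}
Let $f(t,x,\theta)$ be smooth up to $\theta=0,\pi$, and let $m(x)$ be a weight. We write $f=O(m)$ at an end of $I$ if
\[
|\pr_t^{l_1}D^{l_2}\pr_\theta^{l_3}f|\le C_{l_1l_2l_3}\,m(x)\qquad\text{for all }l_1,l_2,l_3
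\]
near that end, locally uniformly in $t$. Here $D=\pr_x$ at $x=\pm\infty$, and $D=x\pr_x$ at the end $x=0$. We say that $f$ \emph{decays rapidly} at an infinite end if $f=O(e^{-l|x|})$ for every $l$. For sections of $\Phi^*T\NN$ these conventions apply to the components \eqref{comp} below. If $f=O(m)$ vanishes on the axis, then $f/\sin\theta=O(m)$. We use this fact without further comment.

\begin{definition}\label{Adm}
A real, axisymmetric, rapidly decaying perturbation is \emph{admissible} if the following holds at the horizon. If $c=0$, then $h$ and $V$ decay rapidly as $x\to-\infty$. If $c>0$, then for some $\eps\in(0,1)$, as $x\to0$,
\begin{equation}\label{adm}
h_{\alpha\beta}=O(x^\eps),\qquad h_{\theta\theta}=O(x^{1+\eps}),\qquad V=O(1),\qquad \dot V,\ x\nabla_xV=O(x^\eps).
\end{equation}
\end{definition}

The conditions \eqref{adm} keep the area element and the expansions of the bifurcation sphere fixed, as in \cite{HW}. An axisymmetric perturbation with compact support in each slab $|t|\le t_0$ is admissible. We show in Section \ref{secModes} that axisymmetric growing modes are admissible after a change of gauge.

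\begin{theorem}\label{Energy}
Let $\UU$ be a regular black hole. To every admissible perturbation $\delta\UU$ one can assign a smooth $\Z$-invariant vector field $\Xi$, linearly and compatibly with time translations, such that the following holds. Let $V,p,k$ be the variables of $\delta\UU+\LL_\Xi\UU$, and let
\begin{equation}\label{dens}
e:=\frac w2\big(|p|^2+k_{ij}k_{ij}\big)+\frac\rho2\Big(\ip{\nabla_iV}{\nabla_iV}-\ip{R(V,\pr_i\Phi)\pr_i\Phi}{V}\Big)\ge0.
\end{equation}
If $c>0$, let $\zeta:=\Xi^x|_{x=0}$ and $\WW:=\pr_x^2\nu|_{x=0}$. Then $\WW>0$ for $0<\theta<\pi$. The energy
\begin{equation}\label{energy}
\EE[\delta\UU]:=\int_I\int_0^\pi e\,d\theta\,dx+\frac c2\int_0^\pi\big[(\pr_\theta\zeta)^2+\WW\zeta^2\big]\sin\theta\,d\theta,
\end{equation}
with the last term omitted if $c=0$, is finite and independent of $t$. It vanishes only if $\delta\UU$ is pure gauge.
\end{theorem}

In particular each term of \eqref{energy} is bounded for all time by the initial energy. So is $\iint\rho|V|^2$, see Remark \ref{Hardy}.

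\subsection{Conclusions}
These results exclude exponential instabilities of the static black holes, and axisymmetric ones of the rotating black holes, in every theory satisfying \eqref{NPC}. They do not cover non-axisymmetric perturbations of rotating black holes, for which the Mode Stability Problem remains open. We also make no claim about real frequencies or about decay. The energy degenerates at the horizon, so it does not exclude polynomial growth of transversal derivatives along an extremal horizon.

\subsection{Organization}
Section \ref{secId} contains the linearized equations and the energy identity. Section \ref{secIdeas} explains the choice of gauge. We prove Theorem \ref{Energy} first in the simpler extremal case, in Section \ref{secExt}, and then for $c>0$, in Section \ref{secNon}. Theorem \ref{Modes} and Corollary \ref{Static} are proved in Sections \ref{secModes} and \ref{secStatic}. The appendix contains the explicit metrics and the solution of two elementary boundary value problems.

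\section{The linearized equations and the energy identity}\label{secId}

\subsection{The target and the background}
We describe a vector $V$ tangent to $\NN$ by its components
\begin{equation}\label{comp}
V^u:=du(V),\quad V^Y:=e^{-2u}\big(dY+2\Omega(\psi,d\psi)\big)(V),\quad V^\psi:=e^{-u}d\psi(V),\quad V^\phi:=d\phi(V).
\end{equation}
The last component is always differentiated with the connection of $\Sc$. The Heisenberg translations of $(Y,\psi)$ and the dilations $(u,Y,\psi)\mapsto(u+l,e^{2l}Y,e^l\psi)$ are isometries. They preserve \eqref{comp} and act transitively on the level sets of $\phi$. Therefore, in these components, the connection coefficients $\Gamma$ and the curvature are smooth functions of $\phi$ alone. The level sets of $u$ have shape operator $-2$, $-1$, $0$ on the $Y$, $\psi$, $\phi$ directions, and it follows that
\begin{equation}\label{conn}
\Gamma(\pr_u,\cdot)=0,\qquad R(V,\pr_u)\pr_u=-(0,4V^Y,V^\psi,0).
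\end{equation}
A section $V$ of $\Phi^*T\NN$ is \emph{regular} if its components are smooth up to the axis $\theta\in\{0,\pi\}$, and $V^Y,V^\psi$ vanish there.

\begin{lemma}\label{back}
The map $\Phi$ of a regular black hole is independent of $t$, and
\begin{equation}\label{backeq}
\nabla_i(\rho\,\pr_i\Phi)=0,\qquad -2\Delta_0\nu=\ip{\pr_i\Phi}{\pr_i\Phi}.
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] The sections $\pr_x\Phi$ and $\sin\theta\,\pr_\theta\Phi$ are regular. The quantities $\pr_x\Phi$, $\pr_\theta\Phi-\cot\theta\,\pr_u$, $\pr_x\nu$, $\pr_\theta\nu-\cot\theta$ are smooth up to the axis, and are $O(1)$ at both ends of $I$.
\item[(ii)] As $x\to+\infty$, $\pr_x\Phi-\pr_u$ and $\pr_\theta\Phi-\cot\theta\,\pr_u$ are $O(e^{-x})$.
\item[(iii)] We have $b^{\pm1}=O(e^{\mp|x|})$ at the infinite ends of $I$.
\item[(iv)] If $c>0$ then $BW=L(c)^2$ on $r=c$. As $x\to0$, $b^{\pm1}=O(x^{\pm1})$, and $\pr_x\Phi$, $\pr_x\nu$, $\pr_\theta\nu-\cot\theta$ are $O(x)$.
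\end{enumerate}
\end{lemma}

\begin{proof}
The function $F(\Z,\T)$ is constant, since $F$ is closed and invariant, and it vanishes on the axis. From \eqref{KK},
\begin{equation}\label{twist}
\omega=\pm e^{3u}*_\perp dA,
\end{equation}
where $*_\perp$ is the Hodge operator of $e^{-2u}\gamma$. Since $A=-\varpi\,dt$, we have $\omega(\T)=0$. Thus $\dot\Phi=0$, and \eqref{backeq} consists of the wave map equation and the Hamiltonian constraint for \eqref{gamma}.

The form $\iota_\Z F$ vanishes on the axis, and its $x$-component vanishes to second order. By \eqref{twist}, $\omega$ vanishes to third order. Both forms are smooth on $[c,\infty)\times\Sp^2$, by Definition \ref{BH}(b). By Definition \ref{BH}(c), their components along $dx,d\theta$ are $O(1)$ as $x\to+\infty$. Together with $u=\log\sin\theta+\frac12\log B$ and $\pr_x=\sqrt\Delta\,\pr_r$, this gives (i)--(iii).

In the ingoing coordinates,
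\begin{equation}\label{grr}
\g_{rr}=\frac{BW-L^2}{B\Delta}+B\sin^2\theta\,\frac{(\varpi L-a)^2}{\Delta^2}.
\end{equation}
If $c>0$ then $\Delta$ has a simple zero, so smoothness of \eqref{grr} forces $\varpi L=a$ and then $BW=L^2$ on $r=c$. This implies (iv).
\end{proof}

By \eqref{conn} and Lemma \ref{back}(i), the singular part $\cot\theta\,\pr_u$ of $\pr_\theta\Phi$ does not enter $\nabla_\theta V$. In the curvature term of \eqref{dens}, the factor $\cot^2\theta$ multiplies only $|V^Y|^2$ and $|V^\psi|^2$, and the factor $\cot\theta$ is absorbed by $\rho$. Hence, if $V$ is regular, $\nabla_iV$ and the curvature term are smooth up to the axis. If also $V=O(m)$, then $\nabla_\theta V=O(m)$ and the curvature term is $O(\sqrt\Delta\,m^2)$.

\subsection{Behavior of perturbations on the axis}
We call a function \emph{even}, or \emph{odd}, if it extends to a smooth $2\pi$-periodic function of $\theta$ with that parity. The even functions are the smooth $\Z$-invariant functions on $\M$.

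\begin{lemma}\label{axis}
Let $\delta\UU$ be an axisymmetric perturbation.
\begin{enumerate}
\item[(i)] The functions $V^u,h_{00},h_{0x},h_{xx},h_{\theta\theta}$ are even, $h_{0\theta},h_{x\theta}$ are odd, and $h_{\theta\theta}=4V^u$ on the axis.
\item[(ii)] If $\delta\UU$ decays rapidly, then $V$ is regular, and $h,V$ decay rapidly as $x\to+\infty$.
\item[(iii)] If $h=0$ and $V=0$, then $\delta\UU$ is pure gauge.
\end{enumerate}
\end{lemma}

\begin{proof}
Parametrize the great circle $\varphi\in\{0,\pi\}$ by $\theta\in\R/2\pi\mathbb{Z}$. Let $E_0,E_x,E_\theta$ be the unit vectors along $\pr_t+\varpi\Z$, $\pr_x$, $\pr_\theta$, and let $E_\varphi:=\Z/(\sqrt B\sin\theta)$. This frame is smooth along the circle, and \eqref{KK} gives
\[
2V^u=\delta\g(E_\varphi,E_\varphi),\quad h_{\alpha\beta}=(\delta\g+2V^u\g)(E_\alpha,E_\beta),\quad \delta A(E_\alpha)=\frac{\delta\g(E_\varphi,E_\alpha)}{\sqrt B\sin\theta}.
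\]
The rotation by $\pi$ sends $\theta$ to $-\theta$, preserves $E_0,E_x$, and reverses $E_\theta,E_\varphi$. On the axis, $\delta\g$ is a multiple of $\g$ on the span of $E_\theta,E_\varphi$. This proves (i). It also shows that $\delta A_t,\delta A_x$ are even and $\delta A_\theta$ is odd. By \eqref{twist}, $\delta\omega$ vanishes to third order on the axis.

Let $y:=e^{2u}V^Y=\delta Y+2\Omega(\psi,\delta\psi)$. Linearizing \eqref{pot}, we find $d\delta\psi=\iota_\Z\delta F$ and $dy=\delta\omega-4\Omega(\delta\psi,d\psi)$. Both forms vanish on the axis, so $\delta\psi$ and $y$ are constant on each half-axis, and
\begin{equation}\label{potint}
\delta\psi=\int_0^\theta\delta F(\Z,\pr_\theta)\,d\theta',\qquad y=\int_0^\theta\big[\delta\omega(\pr_\theta)-4\Omega(\delta\psi,\pr_\theta\psi)\big]\,d\theta'.
\end{equation}
If $\delta\UU$ decays rapidly then so do these integrals, and the constants at $\theta=\pi$ must be zero. Hence $\delta\psi$ vanishes to second order and $y$ to fourth order on the whole axis. This proves (ii).

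Under the assumptions of (iii), $\delta\omega=0$, and so $d\delta A=0$ by \eqref{twist}. The parities of $\delta A$ give $\delta A=d\chi$ with $\chi$ even. After subtracting $\LL_{\chi\Z}\UU$ we have $\delta\g=0$, $\delta\phi=0$ and $\iota_\Z\delta F=0$. Then $*\delta F=J\delta F$, so $\iota_\Z{*\delta F}=0$ as well. Therefore $\delta F=0$.
\end{proof}

\subsection{Gauge transformations}
Let $\xi=\xi^x\pr_x+\xi^\theta\pr_\theta$, with $\xi^x$ even and $\xi^\theta$ odd. Let $\tau$ be odd and $\sigma:=\tau/\rho$. Then $\Xi=\sigma\pr_t+\xi$ is a smooth $\Z$-invariant vector field on $\M$. We use primes for the variables of $\delta\UU$ and no primes for those of $\delta\UU+\LL_\Xi\UU$. Computing $\LL_\Xi\gamma$ from \eqref{gamma}, we obtain
\begin{equation}\label{gauge}
\begin{split}
&h_{ij}=h'_{ij}+\pr_i\xi_j+\pr_j\xi_i+2\xi(\nu)\delta_{ij},\qquad V=V'+d\Phi(\xi),\\
&\eta=\eta'+\xi(\rho)+\dot\tau,\qquad \beta=\widetilde\beta+\dot\xi,\qquad\text{where }\ \widetilde\beta_i:=\beta'_i-b^2\pr_i\sigma.
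\end{split}
\end{equation}
If $V'$ is regular, so is $V$. The field $\xi$ cancels in \eqref{kp}, so
\begin{equation}\label{gaugekp}
k_{ij}=\tfrac12\big(\dot h'_{ij}-\pr_i\widetilde\beta_j-\pr_j\widetilde\beta_i\big)-\widetilde\beta(\nu)\delta_{ij},\qquad p=\dot V'-d\Phi(\widetilde\beta).
\end{equation}
In particular $k_{ii}-k'_{ii}=e^{-2\nu}\pr_i(\rho^2\pr_i\sigma)$. Since $\Delta_0\rho=0$, this reads
\begin{equation}\label{gaugetr}
w\,k_{ii}=w\,k'_{ii}+\Delta_0\tau.
\end{equation}

\subsection{The divergence identity}
Write a solution of \eqref{EWM} in terms of its lapse $N$, shift $\beta$ and spatial metric $q$. Let $K=(\dot q-\LL_\beta q)/(2N)$ and $\Pi=(\dot\Phi-d\Phi(\beta))/N$. The two constraints, the Raychaudhuri equation and the wave map equation are
\begin{equation}\label{ADM}
\begin{split}
&\operatorname{Scal}(q)+(\tr_qK)^2-|K|_q^2=|d\Phi|_q^2+|\Pi|^2,\qquad \operatorname{div}_qK-d\tr_qK=\ip{\Pi}{d\Phi},\\
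&(\pr_t-\beta)\tr_qK+N\big(|K|_q^2+|\Pi|^2\big)=\Delta_qN,\\
&(\nabla_t-\nabla_\beta)\Pi+N(\tr_qK)\Pi=\operatorname{div}_q(N\,d\Phi).
\end{split}
\end{equation}
On the background $N=\rho$ and $\beta=K=\Pi=0$. The variations of $K_{ij}$ and $\Pi$ are $w\,k_{ij}$ and $p/\rho$.

Assume now that the perturbation is in the \emph{conformal maximal gauge}
\begin{equation}\label{CM}
h_{ij}=2\lambda\,\delta_{ij},\qquad k_{ii}=0.
\end{equation}
We multiply \eqref{ADM} by the conformal factor of $q$ and linearize. We use \eqref{backeq}, and the identity $(\operatorname{div}_qK)_j=e^{-2\nu}\pr_iK_{ij}$ for traceless $K$. The result is
\begin{align}
-\Delta_0\lambda&=\ip{\nabla_iV}{\pr_i\Phi},\label{L1}\\
\pr_i(w\,k_{ij})&=w\ip{p}{\pr_j\Phi},\label{L2}\\
\Delta_0\eta&=0,\label{L3}\\
w\,\dot p&=\nabla_i\big(\rho\nabla_iV+\eta\,\pr_i\Phi\big)+\rho R(V,\pr_i\Phi)\pr_i\Phi.\label{L4}
\end{align}

Since $\dot k$ is traceless, \eqref{kp} and the time derivative of \eqref{L2} give
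\[
w\,\dot k_{ij}k_{ij}=-w\,\dot k_{ij}\pr_i\beta_j=-\pr_i(w\,\dot k_{ij}\beta_j)+w\ip{\dot p}{d\Phi(\beta)}.
\]
Adding $w\ip{\dot p}{p}$, we get
\[
\pr_t\Big[\frac w2\big(|p|^2+k_{ij}k_{ij}\big)\Big]=w\ip{\dot p}{\dot V}-\pr_i(w\,\dot k_{ij}\beta_j).
\]
By \eqref{L4},
\[
\begin{split}
w\ip{\dot p}{\dot V}={}&\pr_i\ip{\rho\nabla_iV+\eta\,\pr_i\Phi}{\dot V}-\eta\ip{\pr_i\Phi}{\nabla_i\dot V}\\
&-\pr_t\Big[\frac\rho2\Big(\ip{\nabla_iV}{\nabla_iV}-\ip{R(V,\pr_i\Phi)\pr_i\Phi}{V}\Big)\Big].
\end{split}
\]
By \eqref{L1} and \eqref{L3}, the second term on the right equals $\eta\Delta_0\dot\lambda=\pr_i(\eta\,\pr_i\dot\lambda-\dot\lambda\,\pr_i\eta)$. Therefore $\pr_te=\pr_iP_i$, where
\begin{equation}\label{flux}
P_i:=\ip{\rho\nabla_iV+\eta\,\pr_i\Phi}{\dot V}+\eta\,\pr_i\dot\lambda-\dot\lambda\,\pr_i\eta-w\,\dot k_{ij}\beta_j.
\end{equation}

Suppose that $V$ is regular. The functions $\rho,w,\eta$ are odd, and $k,\beta,\lambda$ are smooth up to the axis. Only two terms of $P_\theta$ survive there. Since $\eta\cot\theta\to\pr_\theta\eta$ and $\ip{\pr_u}{\dot V}=2\dot V^u$,
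\[
P_\theta=(2\dot V^u-\dot\lambda)\,\pr_\theta\eta\qquad\text{at }\theta=0,\pi.
\]
This is zero by Lemma \ref{axis}(i).

\subsection{Summary}
We have proved the following.

\begin{proposition}\label{Identity}
Consider an axisymmetric perturbation in the gauge \eqref{CM}, with $V$ regular. Let $\FF(t,x):=\int_0^\pi P_x\,d\theta$. Then, for $x_1<x_2$ in $I$,
\begin{equation}\label{identity}
\frac{d}{dt}\int_{x_1}^{x_2}\int_0^\pi e\,d\theta\,dx=\FF(t,x_2)-\FF(t,x_1).
\end{equation}
\end{proposition}

\section{Main ideas in the proof of Theorem \ref{Energy}}\label{secIdeas}

The density $e$ is the analogue, for a general target, of the densities in \cite{DG,MG,Gu}. What remains is to reach the gauge \eqref{CM} and to compute the limits of $\FF$. By \eqref{gauge} and \eqref{gaugetr}, this requires a Cauchy--Riemann equation for $\xi$ and a Poisson equation for $\tau$. At the infinite ends of $I$ the flux tends to zero, and this settles the extremal case.

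If $c>0$ we must choose a boundary condition for $\xi$ at $x=0$. The obvious choice, $\xi^x=0$, keeps the horizon in place. It leaves the term $w\,\dot k_{x\theta}\beta^\theta$ in the flux, over which we have no useful control. We impose instead
\[
\xi^\theta=0,\qquad \tau=0\qquad\text{at }x=0.
\]
Thus we let the inner boundary move off the horizon, by the normal displacement $\zeta=\xi^x|_{x=0}$. The horizon is a minimal surface, so its area element does not change to first order, and $\lambda=0$ at $x=0$. The only flux left is $\eta\,\pr_x\dot\lambda$. Here $\eta$ is proportional to $\zeta$, while $\pr_x\lambda$, the change of mean curvature, is the stability operator
\begin{equation}\label{stab}
\KK:=-\pr_\theta^2-\cot\theta\,\pr_\theta+\WW=-\Delta_{\Sp^2}+\WW
\end{equation}
applied to $\zeta$. The flux is therefore the time derivative of a multiple of the second variation of area, which is the boundary term in \eqref{energy}.

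A related issue occurs in the nonlinear Penrose inequality for Einstein--Maxwell data. There the harmonic map comparison of \cite{KSW} leaves a horizon term, and the recent proof in \cite{OAI} uses a conformal cut with controlled boundary density. Our boundary condition can be viewed as a linear counterpart of that idea. We use no results from these papers.

It remains to see that $\KK$ is positive. This comes from \eqref{NPC} a second time. Translation along the axis in Weyl coordinates produces a Jacobi field along $\Phi$, and the length of a Jacobi field is subharmonic. We compare this length with the Newtonian potential of two point masses placed at the poles of the horizon. On the horizon the resulting inequality is exactly $\WW>0$.

\section{The gauge, and the extremal case}\label{secExt}

\subsection{Construction of $\Xi$}\label{construct}
Let $c\ge0$, and let $\delta\UU$ be admissible, with variables $h',V',\eta',\beta',k'$. By Lemmas \ref{back} and \ref{axis}, the function $w\,k'_{ii}$ is odd and decays rapidly at the infinite ends of $I$. If $c>0$, then \eqref{adm} gives $\beta'=O(x^{1+\eps})$, $k'=O(x^\eps)$ and $w\,k'_{ii}=O(x^{\eps-1})$ as $x\to0$. We can therefore use Lemmas \ref{CR} and \ref{Poisson} to solve
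\begin{equation}\label{xieq}
\pr_x\xi^x-\pr_\theta\xi^\theta=\tfrac12(h'_{\theta\theta}-h'_{xx}),\qquad \pr_x\xi^\theta+\pr_\theta\xi^x=-h'_{x\theta},\qquad -\Delta_0\tau=w\,k'_{ii}.
\end{equation}
Set $\Xi:=(\tau/\rho)\pr_t+\xi$. The construction is linear and commutes with time translations. By \eqref{gauge} and \eqref{gaugetr}, $\delta\UU+\LL_\Xi\UU$ satisfies \eqref{CM}, with $V$ regular and
\begin{equation}\label{lambda}
\lambda=\tfrac12h'_{\theta\theta}+\xi(\nu)+\pr_\theta\xi^\theta.
\end{equation}

\subsection{The infinite ends}

\begin{lemma}\label{ends}
At each infinite end of $I$, $e=O(e^{-|x|})$ and $\FF=O(e^{-|x|})$, and $\eta,\beta$ are bounded. Moreover $V$ and $\beta$ are $O(e^{-x})$ as $x\to+\infty$.
\end{lemma}

\begin{proof}
We insert the bounds of Lemmas \ref{back}, \ref{CR} and \ref{Poisson} in \eqref{gauge}, \eqref{gaugekp} and \eqref{lambda}. The primed variables decay rapidly. As $x\to+\infty$ we have $\xi,\tau=O(e^{-x})$, $\sigma=O(e^{-2x})$, $\rho=O(e^x)$ and $w=O(e^{3x})$. Hence
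\[
\lambda,\ V,\ \nabla_iV,\ \beta=O(e^{-x}),\qquad \eta=O(1),\qquad \widetilde\beta,\ k,\ p=O(e^{-4x}).
\]
If $c=0$ and $x\to-\infty$, we have $\xi,\sigma=O(1)$, $\tau,\rho=O(e^x)$ and $w=O(e^{-x})$. Hence
\[
\lambda,\ V,\ \nabla_iV,\ \beta=O(1),\qquad \eta=O(e^x),\qquad \widetilde\beta,\ k,\ p=O(e^{2x}).
\]
The claims follow from \eqref{dens} and \eqref{flux}.
\end{proof}

\begin{lemma}\label{rigid}
Assume that $e$ vanishes identically. If $c>0$, assume also that $\eta$ and $\beta$ tend to zero uniformly in $\theta$ as $x\to0$. Then $\delta\UU$ is pure gauge.
\end{lemma}

\begin{proof}
We have $k=0$ and $\nabla_iV=0$. Since $V\to0$ as $x\to+\infty$, $V=0$. We now fix $t$ and work on the cylinder $I\times(\R/2\pi\mathbb{Z})$. By \eqref{L1}, $\lambda$ is harmonic. It is even and equals $2V^u=0$ on the axis, so its Cauchy data vanish there, and $\lambda=0$.

The function $\eta$ is harmonic, odd and bounded. The traceless part of $k=0$ says that $\beta^x+i\beta^\theta$ is a holomorphic function of $x+i\theta$. This function is bounded and tends to zero as $x\to+\infty$. If $c=0$, Liouville's theorem gives $\eta=\beta=0$. If $c>0$, the same conclusion follows because a bounded harmonic function on the half-cylinder with zero boundary values vanishes. Thus $h=0$, and Lemma \ref{axis}(iii) applies to $\delta\UU+\LL_\Xi\UU$.
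\end{proof}

\begin{proof}[Proof of Theorem \ref{Energy} for $c=0$]
The energy is finite by Lemma \ref{ends}. We integrate \eqref{identity} over a bounded time interval and let $x_1\to-\infty$, $x_2\to+\infty$. This shows that $\EE$ is constant. If $\EE=0$, then $e\equiv0$ and we apply Lemma \ref{rigid}.
\end{proof}

\section{Proof of Theorem \ref{Energy}}\label{secNon}

In this section $c>0$.

\subsection{Stability of the horizon}
The function $\WW=\frac12\pr_x^2\log(BW)|_{x=0}$ is smooth on $\Sp^2$. By Lemma \ref{back}(iv), $\nu=\log(L(c)\sin\theta)$ and $\pr_x\Phi=0$ at $x=0$. Hence \eqref{backeq} gives
\begin{equation}\label{Wformula}
\WW=\frac1{\sin^2\theta}-\frac12|\pr_\theta\Phi|^2\Big|_{x=0}.
\end{equation}

\begin{lemma}\label{Wpos}
We have $\WW>0$ for $0<\theta<\pi$. In particular $\KK$ is positive definite, and it is invertible on even functions of $\theta$.
\end{lemma}

\begin{proof}
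Regard $\rho$ and $z:=r\cos\theta$ as cylindrical coordinates on $\R^3$. We have $z+i\rho=c\cosh(x+i\theta)$. The axis corresponds to $\mathcal{A}=\{\rho=0,\ |z|\ge c\}$, and the horizon to the segment between the poles $z=\pm c$. The distances to the poles are $d_\pm=r\mp c\cos\theta$. Hence $r$ and $\cos\theta$ are smooth on $\R^3\setminus\mathcal{A}$, which includes the open horizon segment, and so is $\Phi$. By \eqref{backeq} and continuity, $\Phi$ is a harmonic map on $\R^3\setminus\mathcal{A}$.

Differentiating the harmonic map equation, we see that $\Phi_z:=\pr_z\Phi$ is a Jacobi field. By \eqref{NPC}, with $l$ running over Cartesian coordinates,
\[
\tfrac12\Delta_{\R^3}|\Phi_z|^2=|\nabla\Phi_z|^2-\ip{R(\Phi_z,\pr_l\Phi)\pr_l\Phi}{\Phi_z}\ge|\nabla\Phi_z|^2.
\]
It follows that $(|\Phi_z|^2+\epsilon)^{1/2}$ is subharmonic for every $\epsilon>0$. Thus $|\Phi_z|$ is subharmonic on $\R^3\setminus\mathcal{A}$. We compare it with the harmonic function
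\[
\Theta:=\frac1{\sqrt2}\Big(\frac1{d_+}+\frac1{d_-}\Big)=\frac{\sqrt2\,r}{d_+d_-}.
\]
By the chain rule,
\begin{equation}\label{Phiz}
d_+d_-\,\Phi_z=\sqrt\Delta\cos\theta\,\pr_x\Phi-r\sin\theta\,\pr_\theta\Phi.
\end{equation}
By Lemma \ref{back}, the components of the right side are continuous on $[0,\infty)\times[0,\pi]$, and at the poles it equals $\mp c\,\pr_u$. Therefore $|\Phi_z|$ is locally bounded away from the poles and, since $|\pr_u|=\sqrt2$, the ratio $|\Phi_z|/\Theta$ tends to $1$ at the poles. By Lemma \ref{back}(ii) the right side of \eqref{Phiz} is bounded as $r\to\infty$, so $|\Phi_z|\le Cr^{-2}$ for large $r$.

Fix $\epsilon>0$. The function $\max\{|\Phi_z|-(1+\epsilon)\Theta,0\}$ is subharmonic on $\R^3\setminus\mathcal{A}$. It vanishes near the poles and near infinity, and it is bounded. The set $\mathcal{A}$ is closed and polar, hence removable for bounded subharmonic functions. By the maximum principle the function is zero. Letting $\epsilon\to0$, we get $|\Phi_z|\le\Theta$. The inequality is strict for large $r$, so by the strong maximum principle it is strict on the connected set $\R^3\setminus\mathcal{A}$.

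On the open horizon segment it reads $\sin\theta\,|\pr_\theta\Phi|<\sqrt2$. By \eqref{Wformula}, this is the claim.
\end{proof}

\subsection{The flux at the horizon}
Let $\Xi$ be as in Section \ref{construct}. By Lemma \ref{CR}, $\zeta=\xi^x|_{x=0}$ is smooth in $(t,\theta)$ and even.

\begin{lemma}\label{horizon}
As $x\to0$ we have $e=O(x^{2\eps-1})$,
\begin{equation}\label{etabeta}
\eta=c\,\zeta\sin\theta+O(x),\qquad \beta^x=\dot\zeta+O(x),\qquad \beta^\theta=O(x),
\end{equation}
and
\begin{equation}\label{Px}
P_x=c\,\zeta\,(\KK\dot\zeta)\sin\theta+O(x^\eps).
\end{equation}
\end{lemma}

\begin{proof}
Lemmas \ref{CR} and \ref{Poisson} give
\[
\xi^x=\zeta+O(x),\qquad \xi^\theta=O(x),\qquad \tau=O(x),\qquad \sigma=O(1),\qquad \pr_x\sigma=O(x^{\eps-1}).
\]
By \eqref{adm} and Lemma \ref{back}(iv), $\eta'$, $\beta'$ and $\widetilde\beta$ are $O(x^{1+\eps})$. Since $\rho=c\sinh x\sin\theta$, \eqref{etabeta} follows from \eqref{gauge}. We treat the terms of \eqref{flux} in three groups.

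\emph{The terms containing $V$.} By \eqref{adm} and \eqref{gauge}, $V=O(1)$ and $\nabla_xV=O(x^{\eps-1})$. Since $\rho$ and $\pr_x\Phi$ are $O(x)$,
\[
\ip{\rho\nabla_xV+\eta\,\pr_x\Phi}{\dot V}=O(x^\eps).
\]

\emph{The terms containing $k$.} By \eqref{gaugekp}, $p$ and $k$ are $O(x^\eps)$. As $w=O(x^{-1})$, this also completes the bound on $e$. The component $k_{\theta\theta}$ contains no $x$-derivative of $\widetilde\beta$, and $h'_{\theta\theta}=O(x^{1+\eps})$. Hence $k_{xx}=-k_{\theta\theta}=O(x^{1+\eps})$. Using \eqref{etabeta},
\[
w\big(\dot k_{xx}\beta^x+\dot k_{x\theta}\beta^\theta\big)=O(x^\eps).
\]

\emph{The terms containing $\lambda$.} By \eqref{lambda} and $\pr_x\nu=O(x)$, we have $\lambda=O(x)$. Since $\pr_x\eta=O(1)$, we get $\dot\lambda\,\pr_x\eta=O(x)$. Differentiating \eqref{lambda},
\[
\pr_x\lambda=\Big[\tfrac12\pr_xh'_{\theta\theta}+\pr_x\xi^x\,\pr_x\nu+\xi^\theta\pr_x\pr_\theta\nu\Big]+\xi^x\pr_x^2\nu+(\pr_\theta+\pr_\theta\nu)\,\pr_x\xi^\theta.
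\]
The bracket is $O(x^\eps)$. By \eqref{xieq}, the odd function $\pr_x\xi^\theta$ equals $-\pr_\theta\zeta+O(x^\eps)$. Also $\pr_\theta\nu=\cot\theta+O(x)$ and $\pr_x^2\nu=\WW+O(x)$. Therefore $\pr_x\lambda=\KK\zeta+O(x^\eps)$, and \eqref{Px} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Energy} for $c>0$]
The positivity of $\WW$ is Lemma \ref{Wpos}. The energy is finite by Lemmas \ref{ends} and \ref{horizon}. Since $\KK$ is symmetric with respect to $\sin\theta\,d\theta$, \eqref{Px} gives
\[
\lim_{x\to0}\FF(t,x)=\frac{d}{dt}\,\frac c2\int_0^\pi\big[(\pr_\theta\zeta)^2+\WW\zeta^2\big]\sin\theta\,d\theta,
\]
locally uniformly in $t$. We integrate \eqref{identity} in time and let $x_1\to0$, $x_2\to\infty$. This shows that $\EE$ is constant. If $\EE=0$, then $e\equiv0$, and $\zeta\equiv0$ by Lemma \ref{Wpos}. In view of \eqref{etabeta}, Lemma \ref{rigid} applies.
\end{proof}

\begin{remark}\label{Hardy}
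For all $c\ge0$ we have $\pr_x\rho\ge\rho$, and $\rho|V|^2\to0$ at both ends of $I$. Integration by parts in $x$ gives $\iint\rho|V|^2\le2\iint\rho|V||\nabla_xV|$. Hence $\iint\rho|V|^2\le8\EE$ for all $t$.
\end{remark}

\section{Proof of Theorem \ref{Modes}}\label{secModes}

\begin{lemma}\label{modeadm}
Let $\delta\UU$ be an axisymmetric growing mode with exponent $s$. After adding a pure gauge perturbation, it has the form $e^{st}(\delta\UU_0+t\,\delta\UU_1)$ with $\delta\UU_0,\delta\UU_1$ independent of $t$, and its real and imaginary parts are admissible.
\end{lemma}

\begin{proof}
In the coordinates $(v,r,\theta)$ the reduced metric is
\begin{equation}\label{ingoing}
\gamma=\sin^2\theta\Big[-\Delta\,dv^2+2L\,dv\,dr+\frac{BW-L^2}{\Delta}\,dr^2+BW\,d\theta^2\Big].
\end{equation}
Let $H_{vv},H_{vr},\dots$ be the coordinate components of $\delta\gamma/\sin^2\theta$. The proof of Lemma \ref{axis}, including \eqref{potint}, applies up to $\HH$ in these coordinates. It shows that the components of $H$ and $V$ are equal to $e^{sv}$ times smooth functions on $[c,\infty)\times[0,\pi]$. Since $\pr_t=\pr_v$ and $\pr_x=\Delta^{1/2}\pr_r+L\Delta^{-1/2}\pr_v$,
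\begin{equation}\label{hH}
\begin{gathered}
h_{00}=\frac{H_{vv}}\Delta,\quad h_{0x}=\frac{H_{vr}+LH_{vv}/\Delta}{\sqrt{BW}},\quad h_{xx}=\frac{\Delta H_{rr}+2LH_{vr}+L^2H_{vv}/\Delta}{BW},\\
h_{0\theta}=\frac{H_{v\theta}}{\sqrt{\Delta BW}},\qquad h_{x\theta}=\frac{\Delta H_{r\theta}+LH_{v\theta}}{\sqrt\Delta\,BW},\qquad h_{\theta\theta}=\frac{H_{\theta\theta}}{BW}.
\end{gathered}
\end{equation}
If $c=0$, then $v=t-L(0)/r+O(|\log r|)$ as $r\to0$. Hence $e^{sv}$ vanishes to infinite order in $r=e^x$ at fixed $t$, and no change of gauge is needed.

Assume that $c>0$. Let $L_0:=L(c)$, and let $\kappa:=c/L_0$ be the surface gravity. Let $\PP$ be the space of functions $e^{sv}(a_0(\theta)+v\,a_1(\theta))$ with $a_0,a_1$ smooth. We use the gauge fields
\[
\chi(r)\big(f_1\pr_r+f_2\pr_\theta\big),\qquad f_1\in\PP\text{ even},\quad f_2\in\PP\text{ odd},
\]
in the ingoing coordinates. Here $\chi=1$ near $r=c$, and $\chi=0$ for large $r$. On $\HH$ we have $\pr_r\nu=\WW/c$. By \eqref{ingoing}, such a field changes $H_{vv}$, $H_{v\theta}$ and $h_{\theta\theta}$ on $\HH$ by, respectively,
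\begin{equation}\label{changes}
2L_0(\pr_v-\kappa)f_1,\qquad L_0\pr_\theta f_1+L_0^2\pr_vf_2,\qquad 2\big(c^{-1}\WW f_1+\cot\theta\,f_2+\pr_\theta f_2\big).
\end{equation}
The equation $(\pr_v-\kappa)f_1=e^{sv}a_0(\theta)$ has a solution in $\PP$ for every $s$, with a factor $v$ if $s=\kappa$. Moreover $\pr_v$ is invertible on $\PP$. We can therefore arrange that
\begin{equation}\label{null}
H_{vv}=H_{v\theta}=0\quad\text{on }\HH,\qquad h_{\theta\theta}|_{\HH}\in\PP.
\end{equation}

By \eqref{null}, the hypersurface $r=c$ remains null for the perturbed reduced metric, with generator $\pr_v$. Its expansion $\vartheta=\frac12\pr_v\log\gamma_{\theta\theta}$ obeys the Raychaudhuri equation
\[
\pr_v\vartheta=\widetilde\kappa\,\vartheta-\vartheta^2-\Ric(\gamma)(\pr_v,\pr_v),
\]
where $\widetilde\kappa$ is the inaffinity of $\pr_v$. On the background $\vartheta=0$ and $\widetilde\kappa=\kappa$. By \eqref{EWM}, the variation of the last term is that of $|\pr_v\Phi|^2$, which is zero. Applying this to the real and imaginary parts, we obtain
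\[
\pr_v(\pr_v-\kappa)h_{\theta\theta}=0\qquad\text{on }\HH.
\]
If $s\ne\kappa$, it follows that $h_{\theta\theta}=0$ on $\HH$. If $s=\kappa$, it follows that $h_{\theta\theta}=e^{\kappa v}a_0(\theta)$ there, with $a_0$ even. In that case we make a second gauge change, with
\[
f_1=e^{\kappa v}f(\theta),\qquad f_2=-c^{-1}e^{\kappa v}\pr_\theta f.
\]
By \eqref{changes}, it preserves \eqref{null} and adds $2c^{-1}e^{\kappa v}\KK f$ to $h_{\theta\theta}$. By Lemma \ref{Wpos} we can choose $f$ so that $h_{\theta\theta}=0$ on $\HH$.

Now $H_{vv}$, $H_{v\theta}$ and $H_{\theta\theta}$ are divisible by $\Delta=c^2\sinh^2x$. By \eqref{hH}, each of $h_{\alpha\beta}$, $x^{-2}h_{\theta\theta}$ and $V$ has the form $e^{sv}(a_0+v\,a_1)$, with $a_0,a_1$ smooth in $(x,\theta)$ up to $x=0$. Also $v-t-\kappa^{-1}\log x$ is smooth up to $x=0$. Hence \eqref{adm} holds whenever $0<\eps<\min(1,\Rea s/\kappa)$. The perturbation has not been changed for large $r$.
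\end{proof}

\begin{proof}[Proof of Theorem \ref{Modes}]
Put the mode in the form given by Lemma \ref{modeadm}. The time translates of its real and imaginary parts span a finite dimensional space of admissible perturbations. On this space $\EE$ is a quadratic form, and by Theorem \ref{Energy} it is invariant under time translations. Since $\Rea s>0$, the translate of any element by $t\mapsto t+t_0$ tends to zero as $t_0\to-\infty$. Hence $\EE$ vanishes on the whole space. By Theorem \ref{Energy}, the real and imaginary parts are pure gauge.
\end{proof}

\section{Proof of Corollary \ref{Static}}\label{secStatic}

Let $\UU$ be static, so that $SO(3)$ acts on perturbations. Let $\Av$ denote the average over the rotations generated by $\Z$, and let $\GG$ be the space of complex pure gauge perturbations.

\begin{lemma}\label{rot}
If $\Av(Q\cdot\delta\UU)\in\GG$ for every $Q\in SO(3)$, then $\delta\UU\in\GG$.
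\end{lemma}

\begin{proof}
We first show that $\GG$ is closed in $C^\infty(\M)$. The second covariant derivatives of a vector field $\Xi$ are linear expressions in $\Xi$ and in the first derivatives of $\LL_\Xi\g$. Integrating this system along curves, we see that a sequence $\Xi_l$ converges in $C^\infty(\M)$ if $\LL_{\Xi_l}\g$ converges and the $1$-jets of $\Xi_l$ converge at one fixed point.

Suppose that $\LL_{\Xi_l}\UU$ converges. The symmetries $\{\Xi:\LL_\Xi\UU=0\}$ form a finite dimensional space. Subtracting symmetries, we may assume that the $1$-jets of $\Xi_l$ are orthogonal to their $1$-jets, for a fixed Hermitian product. If the jets of $\Xi_l$ were unbounded, a normalized subsequence would converge to a symmetry whose jet is nonzero and orthogonal to itself. So they are bounded, a subsequence of $\Xi_l$ converges, and the limit of $\LL_{\Xi_l}\UU$ lies in $\GG$.

Now let $\ell$ be a continuous linear functional which vanishes on $\GG$, and let $f(Q):=\ell(Q\cdot\delta\UU)$. Since $\GG$ is invariant under rotations, the hypothesis gives $\int_Cf(QQ')\,dQ'=0$ for every $Q$ and every circle subgroup $C$. Thus, for an irreducible representation $\varrho$ of $SO(3)$, the operator $\int f(Q)\varrho(Q)\,dQ$ annihilates every vector fixed by some circle subgroup. Such vectors span the representation, because $\varrho$ is irreducible and has a zero weight. By the Peter--Weyl theorem $f=0$, and in particular $\ell(\delta\UU)=0$. The Hahn--Banach theorem completes the proof.
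\end{proof}

\begin{proof}[Proof of Corollary \ref{Static}]
If $\delta\UU$ is a growing mode, then each $\Av(Q\cdot\delta\UU)$ is an axisymmetric growing mode. We apply Theorem \ref{Modes} and Lemma \ref{rot}.
\end{proof}

\appendix
\section{Explicit formulas}

\subsection{The Chow--Comp\`ere metrics}\label{appCC}
Consider the metric of \cite[(7)--(8)]{CC} with vanishing NUT charge, and with parameters $m,n,a$. Shift the radial coordinate by $m$, and put $c^2=m^2+n^2-a^2$ and $U=a^2\sin^2\theta$. The metric becomes
\[
\g=-\frac{\Delta-U}{W}\Big(dt+\frac{aL\sin^2\theta}{\Delta-U}\,d\varphi\Big)^2+W\Big(\frac{dr^2}\Delta+d\theta^2+\frac{\Delta\sin^2\theta}{\Delta-U}\,d\varphi^2\Big),
\]
where $W^2=(\Delta-U)^2+L^2+2(\Delta-U)S$. Here $L$ is an affine function of $r$, and $S$ is an affine function of $r$ and $\cos\theta$. Their coefficients depend on the eight charges. Expanding, we obtain \eqref{metric} with
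\[
BW=L^2+\Delta(\Delta-U+2S),\qquad \varpi=\frac{aL}{BW}.
\]
The bounds of Definition \ref{BH}(c) can be read off from these formulas and from \cite[(9)--(12)]{CC}. Both $BW-L^2$ and $\varpi L-a$ are divisible by $\Delta$, so the metric extends to $\HH$ with these $L$ and $a$, also when $c=0$. Hence Definition \ref{BH} covers every member of the family which is a black hole in the usual sense: $c^2\ge0$, $L(c)>0$, $B,W>0$ for $r\ge c$, and the matter fields are smooth on $\M\cup\HH$. Duality transformations leave $\g$ unchanged and preserve the definition. The static extremal limits, such as \cite[(21)]{CC}, have the form \eqref{metric} with $c=0$, $\varpi=a=0$ and $B=W=L$.

\subsection{Two boundary value problems}
In both lemmas $t$ is a parameter, $\eps\in(0,1)$, and the solutions are given by linear formulas which do not involve $t$ or $\eps$.

\begin{lemma}\label{CR}
Let $f$ be even and $g$ odd. Assume that they decay rapidly at the infinite ends of $I$, and that they are $O(x^\eps)$ as $x\to0$ if $c>0$. Then the system
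\[
\pr_x\xi^x-\pr_\theta\xi^\theta=f,\qquad \pr_x\xi^\theta+\pr_\theta\xi^x=g
\]
has a solution with $\xi^x$ even, $\xi^\theta$ odd, and $\xi=O(e^{-x})$ as $x\to+\infty$. If $c=0$, then $\xi=O(1)$ as $x\to-\infty$. If $c>0$, then $\xi^x=\zeta+O(x)$ and $\xi^\theta=O(x)$ as $x\to0$, for a smooth even function $\zeta(t,\theta)$.
\end{lemma}

\begin{proof}
Write $f=\sum f_l\cos l\theta$, $g=\sum g_l\sin l\theta$, $\xi^x=\sum a_l\cos l\theta$ and $\xi^\theta=\sum b_l\sin l\theta$. The system becomes $(\pr_x\mp l)(a_l\pm b_l)=f_l\pm g_l$. We take $a_0=-\int_x^\infty f_0$ and, for $l\ge1$,
\[
\begin{split}
(a_l+b_l)(x)&=-\int_x^\infty e^{l(x-y)}(f_l+g_l)(y)\,dy,\\
(a_l-b_l)(x)&=C_le^{-lx}+\int_{\inf I}^xe^{-l(x-y)}(f_l-g_l)(y)\,dy.
\end{split}
\]
Here $C_l=0$ if $c=0$. If $c>0$ we set $C_l=(a_l+b_l)(0)$, so that $b_l(0)=0$. The coefficients $f_l,g_l$ and their time derivatives are bounded by a constant times $(1+l)^{-m}e^{-2|x|}$, for every $m$. Hence $a_l,b_l$ and their time derivatives are bounded by a constant times $(1+l)^{-m}\min(1,e^{-x})$. This bounds all derivatives of $\xi$ in $t$ and $\theta$, and shows that they are continuous up to $x=0$ if $c>0$. The derivatives in $x$ are estimated inductively from the system. In particular $\pr_x\xi=O(1)$ as $x\to0$, which gives the last claim.
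\end{proof}

\begin{lemma}\label{Poisson}
Let $f$ be odd. Assume that it decays rapidly at the infinite ends of $I$, and that it is $O(x^{\eps-1})$ as $x\to0$ if $c>0$. Then $-\Delta_0\tau=f$ has an odd solution with $\tau=O(e^{-|x|})$ at the infinite ends. If $c>0$, then $\tau=O(x)$ and $\pr_x(\tau/\rho)=O(x^{\eps-1})$ as $x\to0$.
\end{lemma}

\begin{proof}
Write $f=\sum_{l\ge1}f_l\sin l\theta$, and let $\tau=\sum_{l\ge1}\sin l\theta\int_IG_l(x,y)f_l(y)\,dy$, where
\[
G_l(x,y)=\frac{e^{-l|x-y|}}{2l}\quad\text{if }c=0,\qquad G_l(x,y)=\frac{e^{-l|x-y|}-e^{-l(x+y)}}{2l}\quad\text{if }c>0.
\]
The integrals $\int_Ie^{|y|}|f_l|\,dy$ are finite and decay faster than any power of $l$. The same holds for the time derivatives of $f_l$. Both $|G_l|$ and $|\pr_xG_l|$ are at most $e^{-|x-y|}$, and $G_l(0,y)=0$ if $c>0$. This gives the stated bounds for $\tau$, $\pr_x\tau$ and their derivatives in $t,\theta$. The higher derivatives in $x$ are estimated from $\pr_x^2\tau=-f-\pr_\theta^2\tau$. In particular $\pr_x^2\tau=O(x^{\eps-1})$ as $x\to0$, and so
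\[
\pr_x(\tau/x)=\int_0^1y\,(\pr_x^2\tau)(yx)\,dy=O(x^{\eps-1}).
\]
Since $\tau$ is odd and $\rho=c\sinh x\sin\theta$, the last claim follows.
\end{proof}

\end{document}
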